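\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bH}{\mathbb H}
\newcommand{\bK}{\mathbb K}
\newcommand{\bV}{\mathbb V}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\cB}{\mathcal B}
\newcommand{\vt}{\vartheta_n}
\newcommand{\ot}{^{\otimes2}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\argmin}{argmin}

\title{A short proof of the limit theorems for the change point
estimator of the volatility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A multidimensional It\^o process is sampled over a fixed time interval, and the
parameter of its volatility switches value at an unknown time. Iacus and Yoshida
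obtained the rate of convergence and the asymptotic distribution of the
quasi-maximum likelihood estimator of that time. We derive their results from one
expansion of the contrast function, which is valid on the whole interval and rests
on Taylor's formula and Doob's inequality. No maximal inequality uniform in the
parameter is needed, and the smoothness assumptions are reduced. For a change of
fixed size the original limit theorem requires a correction, because the limit
depends on where the change falls between two sampling times. We prove the
corrected statement.
\end{abstract}
\noindent{\bf keywords} change point, volatility, high frequency data,
quasi-likelihood, Doob's inequality

\section{Introduction}

The asymptotic theory of change point estimators began with independent
observations; see Hinkley (1970) and the monograph of Cs\"org\H{o} and Horv\'ath
(1997). Bai (1994) treated linear time series, using an inequality of
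H\'ajek--R\'enyi type to obtain the rate of convergence. For the volatility of a
discretely observed diffusion, a question of interest in finance, De Gregorio and
Iacus (2008) studied a least squares estimator.

Iacus and Yoshida (2009), hereafter IY, treated a general It\^o process with an
unobserved drift and a volatility driven by a covariate. Their estimator minimizes
a Gaussian contrast in which the volatility parameters are replaced by preliminary
estimators. These estimators may use the whole sample, so their substitution
destroys the martingale property. IY overcome this with a H\'ajek--R\'enyi
inequality that is uniform in the parameter, obtained from martingales in Banach
spaces and Sobolev's embedding. They then stop the processes and estimate three
error probabilities. For the limit distribution, the preliminary estimators and the
discretization errors are removed a second time, on the local scale. Tonaki, Kaino
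and Uchida (2021) use the same splitting of the error probability for ergodic
diffusions. We know of no simpler proof for the model of IY.

Our proof starts from the fact that the contrast grows linearly away from the
change point, so that errors only have to be small compared with a linear function.
To this precision the preliminary estimators enter through one vector, which
factors out of the sum. What remains, including the drift and the discretization
error, can be bounded term by term in absolute value. This gives a single
approximation on all of $[0,T]$ (Lemma \ref{lem:red}), which serves for the rate
and for both limit distributions. The only maximal inequality used is Doob's, and
there are no stopping times.

The individual tools are familiar. Lemma \ref{lem:max} combines predictable
truncation, as in Lenglart (1977), with geometric blocks, as in Fazekas and Klesov
(2001); Horv\'ath, Miller and Rice (2019) use such blocks for sums running backward
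from a change point. Lemma \ref{lem:arg} is a case of the argmax theorem of Kim and
Pollard (1990), included with its proof. That a plug-in change point estimator can
behave as if the nuisance parameters were known is also shown, in another model, by
Kaul {\it et al.} (2020). From IY we keep two ideas: identifiability near the
change point already gives linear growth everywhere, and freezing the covariate
shortly before the change point gives independence in the limit. No result of IY is
used.

Section \ref{sec:model} sets out the model and the estimator. Section
\ref{sec:rate} proves the rate of convergence and Section \ref{sec:law} the
asymptotic distributions. Theorems \ref{th:rate} and \ref{th:B} are Theorems 1 and
2 of IY under weaker hypotheses. Theorem \ref{th:A} is the corrected form of their
Theorem 3, which is false as printed (Remark \ref{rem:false}). All references to IY
are to the arXiv version.

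\section{The model and the change point estimator}\label{sec:model}

On a stochastic basis $(\Omega,\cF,(\cF_t)_{t\in[0,T]},P)$ with an $r$-dimensional
$(\cF_t)$-Wiener process $W$, let the $d$-dimensional process $Y$ satisfy
\[
dY_t=b_t\,dt+\sigma(X_t,\theta(t))\,dW_t,\qquad
\theta(t)=\begin{cases}\theta_0^*,&t<t^*,\\ \theta_1^*,&t\ge t^*.\end{cases}
\]
Here $t^*\in(0,T)$ is unknown, $X$ takes values in a closed set
$\cX\subset\R^{d_1}$, and $\theta_0^*,\theta_1^*$ belong to a bounded domain
$\Theta\subset\R^{d_0}$. One observes $(X,Y)$ at the times $t_i=ih$, $0\le i\le n$,
where $h=T/n$. Put $\vt=|\theta_1^*-\theta_0^*|$, a bounded sequence of positive
numbers. There are two regimes.
\begin{description}
\item[(A)] The parameters $\theta_0^*,\theta_1^*$ are the same for all $n$.
\item[(B)] They vary with $n$ in such a way that $\theta_0^*\to\theta^*\in\Theta$,
$\vt\to0$ and $n\vt^2\to\infty$.
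\end{description}

For matrices we write $A\ot=A\,{}^{\sf t}\!A$, $A[B]=\Tr(A\,{}^{\sf t}\!B)$ and
$|A|^2=A[A]$. Let $S=\sigma\ot$ and $w(\delta)=\sup_{|s-t|\le\delta}|X_s-X_t|$.
The following condition is in force throughout.
\begin{description}
\item[{[H]}] (i) $\sigma$ is continuous on $\cX\times\Theta$, and $S$ is positive
definite at every point.

(ii) $X$ is adapted and continuous, $b$ is progressively measurable, and
$\sup_t|b_t|<\infty$ a.s.

(iii) In Case (B), $\partial_\theta\sigma$ and $\partial_\theta^2\sigma$ exist and
are continuous on $\cX\times\Theta$. Moreover, for some $\alpha>0$ and some
function $\Lambda$ bounded on compact sets,
\[
|\sigma(x,\theta)-\sigma(x',\theta)|\le\Lambda(x,x',\theta)|x-x'|^\alpha,
\qquad w(1/n)=o_p(\vt^{1/\alpha}).
\]
\end{description}

\begin{remark}
Condition [H] follows from [H]$_1$ of IY in Case (A), and from their [H]$_2$ in
Case (B). Those conditions ask for $1+[d_0/2]$ and $2+[d_0/2]$ derivatives in
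$\theta$, where we ask for none and two. They include the condition on $w(1/n)$ in
both cases, which forces $X$ to be continuous.
\end{remark}

Set $x_i=X_{t_{i-1}}$, $z_i=h^{-1/2}(Y_{t_i}-Y_{t_{i-1}})$ and
\[
g(x,\theta,y)=\log\det S(x,\theta)+S(x,\theta)^{-1}[y\ot].
\]
Given $\Theta$-valued estimators $\hat\theta_0,\hat\theta_1$, the change point
estimator $\hat t_n$ is any measurable minimum point on $[0,T]$ of
\[
\Phi_n(t)=\sum_{i=1}^{[t/h]}g(x_i,\hat\theta_0,z_i)
+\sum_{i=[t/h]+1}^{n}g(x_i,\hat\theta_1,z_i).
\]
We put $\hat k_n=[\hat t_n/h]$, $m=[t^*/h]$ and $u_n=t^*/h-m\in[0,1)$.

\section{Rate of convergence}\label{sec:rate}

Let $\Xi(x,\theta)$ be the $d_0\times d_0$ matrix with entries
$\Tr\big((\partial_{\theta^{(a)}}S)S^{-1}(\partial_{\theta^{(a')}}S)S^{-1}\big)(x,\theta)$.
The conditions on identifiability and on the preliminary estimators are those of
IY, whose Section 5 discusses how to meet [C].
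\begin{description}
\item[{[A]}] $S(X_{t^*},\theta_0^*)\ne S(X_{t^*},\theta_1^*)$ a.s.
\item[{[B]}] $\Xi(X_{t^*},\theta^*)$ is a.s.\ positive definite.
\item[{[C]}] $\hat\theta_j-\theta_j^*=o_p(\vt)$ for $j=0,1$.
\end{description}

\begin{theorem}\label{th:rate}
Assume {\rm[H]} and {\rm[C]}, together with {\rm[A]} in Case {\rm(A)} or {\rm[B]}
in Case {\rm(B)}. Then the sequence $n\vt^2(\hat t_n-t^*)$ is tight.
\end{theorem}

For an array $\xi=(\xi_i)_{1\le i\le n}$ and $0\le k\le n$, write
\[
\Sigma_k\xi=\sum_{i=1}^k\xi_i-\sum_{i=1}^m\xi_i,\qquad V_k=1+\vt^2|k-m| .
\]
We denote by $E_{i-1}$ the conditional expectation given $\cF_{t_{i-1}}$, in the
extended sense that requires only conditional integrability, and put
$\bar\xi_i=E_{i-1}\xi_i$.

\begin{lemma}\label{lem:max}
Let $\xi_i$ be $\cF_{t_i}$-measurable random vectors with
$\max_iE_{i-1}|\xi_i|^2=O_p(\vt^2)$.
\begin{description}
\item[(a)] We have $\max_kV_k^{-3/4}|\Sigma_k(\xi-\bar\xi)|=O_p(1)$. If the
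hypothesis holds with $o_p$, so does this conclusion.
\item[(b)] If also $\max_i|\bar\xi_i|=O_p(\vt^2)$, then
$\max_kV_k^{-1}|\Sigma_k\xi|=O_p(1)$.
\end{description}
\end{lemma}

\begin{proof}
For $K>0$ consider the square integrable martingale
\[
M_k=\sum_{i\le k}(\xi_i-\bar\xi_i)\,1\{E_{i-1}|\xi_i|^2\le K^2\vt^2\}.
\]
For $p=0,1,\dots$, the indices $k$ with $V_k<2^{p+1}$ form an interval $[k_0,k_1]$
that contains $m$ and has length at most $2^{p+2}\vt^{-2}$. By Doob's $L^2$
inequality,
\[
E\max_{k_0\le k\le k_1}|M_k-M_m|\le2E\max_{k_0\le k\le k_1}|M_k-M_{k_0}|
\le4\|M_{k_1}-M_{k_0}\|_{L^2}\le8K2^{p/2}.
\]
Every $k$ satisfies $2^p\le V_k<2^{p+1}$ for some $p$, so
$E\max_kV_k^{-3/4}|M_k-M_m|\le8K\sum_p2^{-p/4}\le51K$. Hence, for all $a>0$,
\[
P\Big[\max_kV_k^{-3/4}|\Sigma_k(\xi-\bar\xi)|>a\Big]
\le\frac{51K}{a}+P\Big[\max_iE_{i-1}|\xi_i|^2>K^2\vt^2\Big].
\]
This gives both claims in (a). Part (b) follows since
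$|\Sigma_k\bar\xi|\le|k-m|\max_i|\bar\xi_i|$.
\end{proof}

\begin{remark}
For $k<m$ the sums $\Sigma_k(\xi-\bar\xi)$ run backward in time and need not form a
martingale, so the H\'ajek--R\'enyi inequality for martingales does not apply to
them directly. Starting each block at its left end covers both sides of $m$ at once.
\end{remark}

Fix a compact set $\Theta_0\subset\Theta$: a ball centred at $\theta^*$ in Case
(B), and the union of balls centred at $\theta_0^*$ and $\theta_1^*$ in Case (A).
We take $n$ so large that $\theta_0^*,\theta_1^*\in\Theta_0$. Since
$X([0,T])\times\Theta_0$ is compact, continuous functions are bounded and uniformly
continuous on it. The letter $C$ stands for a.s.\ finite random variables that do
not depend on $n$, $i$ or $k$. For $\theta,\theta'\in\Theta_0$ with
$|\theta-\theta'|\le2\vt$ we have
\begin{equation}\label{eq:lip}
|S(x_i,\theta)-S(x_i,\theta')|+|S(x_i,\theta)^{-1}-S(x_i,\theta')^{-1}|\le C\vt ,
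\end{equation}
by boundedness in Case (A) and by the mean value theorem in Case (B).

Define
\[
y_i=h^{-1/2}\int_{t_{i-1}}^{t_i}\sigma(x_i,\theta(s))\,dW_s .
\]
Given $\cF_{t_{i-1}}$, this vector is centred Gaussian with covariance
\begin{equation}\label{eq:cov}
E_{i-1}y_i\ot=
\begin{cases}
S(x_i,\theta_0^*),&i\le m,\\
u_nS(x_i,\theta_0^*)+(1-u_n)S(x_i,\theta_1^*),&i=m+1,\\
S(x_i,\theta_1^*),&i\ge m+2.
\end{cases}
\end{equation}
We compare the increments of the contrast with their ideal versions:
\[
\hat\ell_i=g(x_i,\hat\theta_0,z_i)-g(x_i,\hat\theta_1,z_i),\qquad
\ell_i=g(x_i,\theta_0^*,y_i)-g(x_i,\theta_1^*,y_i).
\]
Note that $\Phi_n(t)-\Phi_n(t^*)=\Sigma_{[t/h]}\hat\ell$.

\begin{lemma}\label{lem:red}
Under {\rm[H]} and {\rm[C]},
$\ \max_kV_k^{-1}|\Sigma_k\hat\ell-\Sigma_k\ell|=o_p(1)$.
\end{lemma}

\begin{proof}
(i) Replacing $z_i$ by $y_i$. For $s\in(t_{i-1},t_i]$ let
$D_s=\sigma(X_s,\theta(s))-\sigma(x_i,\theta(s))$. Then
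\[
\sup_s\big(\sqrt h\,|b_s|+|D_s|\big)=o_p(\vt).
\]
Indeed, $\sqrt h=o(\vt)$. Further, $\sup_s|D_s|\to0$ by uniform continuity in Case
(A), while $\sup_s|D_s|\le Cw(1/n)^\alpha$ in Case (B). Hence there are constants
$\epsilon_n\in(0,1]$, $\epsilon_n\to0$, for which the event
\[
\Omega_n=\Big\{\sup_s\big(\sqrt h\,|b_s|+|D_s|\big)\le\epsilon_n\vt,\quad
\hat\theta_j\in\Theta_0,\ |\hat\theta_j-\theta_j^*|\le\vt/2\ \ (j=0,1)\Big\}
\]
has probability tending to one. Let $b'_s=\sqrt h\,b_s/(\epsilon_n\vt)$ and
$D'_s=D_s/(\epsilon_n\vt)$, each replaced by $0$ whenever its norm exceeds $1$. Put
\[
e_i=h^{-1}\int_{t_{i-1}}^{t_i}b'_s\,ds+h^{-1/2}\int_{t_{i-1}}^{t_i}D'_s\,dW_s,
\qquad N_i=1+|y_i|^2+|e_i|^2 .
\]
By the Burkholder--Davis--Gundy inequality, $E_{i-1}|e_i|^4$ is bounded by a
constant, so $E_{i-1}N_i^2\le C$. It\^o integrals agree a.s.\ on any event on which
their integrands agree. Thus on $\Omega_n$ we have $z_i=y_i+\epsilon_n\vt e_i$ and
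$|z_i\ot-y_i\ot|\le C\epsilon_n\vt N_i$. Applying \eqref{eq:lip} to
$\hat\theta_0,\hat\theta_1$, we get on $\Omega_n$
\begin{equation}\label{eq:euler}
\big|\hat\ell_i-\{g(x_i,\hat\theta_0,y_i)-g(x_i,\hat\theta_1,y_i)\}\big|
\le C\epsilon_n\vt^2N_i .
\end{equation}

(ii) Replacing $\hat\theta_j$ by $\theta_j^*$. Let $s_i=0$ in Case (A). In Case (B)
let
\[
s_i=\partial_\theta g(x_i,\theta_0^*,y_i)
=\partial_\theta(S^{-1})(x_i,\theta_0^*)\big[y_i\ot-S(x_i,\theta_0^*)\big].
\]
Then $|s_i|\le CN_i$, and $|\bar s_i|\le C\vt$ by \eqref{eq:lip} and
\eqref{eq:cov}. On $\Omega_n$, for $j=0,1$,
\begin{equation}\label{eq:taylor}
\big|g(x_i,\hat\theta_j,y_i)-g(x_i,\theta_j^*,y_i)-s_i[\hat\theta_j-\theta_j^*]\big|
\le o_p(1)\,\vt^2N_i ,
\end{equation}
where the factor $o_p(1)$ does not depend on $i$. In Case (A) this follows from [C]
and the uniform continuity of $\log\det S$ and $S^{-1}$. In Case (B) we have
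$|\partial_\theta^2g(x_i,\cdot,y_i)|\le CN_i$ on $\Theta_0$. So $\partial_\theta g$
differs from $s_i$ by at most $C\vt N_i$ on the segment from $\theta_j^*$ to
$\hat\theta_j$, and this segment has length $o_p(\vt)$.

(iii) Summation. The vector
$\beta_n=\vt^{-1}\{(\hat\theta_0-\theta_0^*)-(\hat\theta_1-\theta_1^*)\}$ is
$o_p(1)$ and does not depend on $i$. By \eqref{eq:euler} and \eqref{eq:taylor}, on
$\Omega_n$ and for all $k$,
\[
|\Sigma_k\hat\ell-\Sigma_k\ell|
\le|\beta_n|\,|\Sigma_k(\vt s)|+o_p(1)\,|\Sigma_k(\vt^2N)| .
\]
The arrays $\vt s_i$ and $\vt^2N_i$ are adapted, and their conditional means and
conditional second moments are bounded by $C\vt^2$. Lemma \ref{lem:max}(b) applies
to both.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:rate}]
(i) Expansion of the contrast. Let
\[
Q(x,\theta,\theta')=\Tr\big(S(x,\theta)^{-1}S(x,\theta')-I_d\big)
-\log\det\big(S(x,\theta)^{-1}S(x,\theta')\big).
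\]
This is the sum of $\lambda-1-\log\lambda$ over the eigenvalues $\lambda>0$ of
$S(x,\theta)^{-1}S(x,\theta')$. So $Q\ge0$, with equality only if
$S(x,\theta)=S(x,\theta')$. In Case (B) put
$\eta_n=\vt^{-1}(\theta_1^*-\theta_0^*)$, a unit vector. Uniformly on compact
subsets of $\cX$,
\begin{equation}\label{eq:dS}
S(x,\theta_1^*)-S(x,\theta_0^*)=\vt\,\partial_\theta S(x,\theta^*)[\eta_n]+o(\vt).
\end{equation}
Since $\Tr A-\log\det(I_d+A)=\frac12\Tr A^2+O(|A|^3)$, it follows that, with the
same uniformity,
\begin{equation}\label{eq:Q}
\vt^{-2}Q(x,\theta_j^*,\theta_{1-j}^*)=\tfrac12\Xi(x,\theta^*)[\eta_n\ot]+o(1),
\qquad j=0,1.
\end{equation}

In both cases let $q_i=\vt^{-2}Q(x_i,\theta_1^*,\theta_0^*)$ for $i\le m$ and
$q_i=\vt^{-2}Q(x_i,\theta_0^*,\theta_1^*)$ for $i>m$. By \eqref{eq:cov},
$\bar\ell_i=-\vt^2q_i$ for $i\le m$ and $\bar\ell_i=\vt^2q_i$ for $i\ge m+2$. The
remaining mean is
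\[
\bar\ell_{m+1}=(1-u_n)Q(x_{m+1},\theta_0^*,\theta_1^*)
-u_nQ(x_{m+1},\theta_1^*,\theta_0^*),
\]
which differs from $\vt^2q_{m+1}$ by at most $C\vt^2$. Lemma \ref{lem:red} now
gives, uniformly in $k$,
\begin{equation}\label{eq:main}
\Sigma_k\hat\ell=A_k+\Sigma_k(\ell-\bar\ell)+O_p(\vt^2)+o_p(1)V_k,
\qquad A_k=\vt^2\sum_{m\wedge k<i\le m\vee k}q_i .
\end{equation}
With $R_n(x)=S(x,\theta_0^*)^{-1}-S(x,\theta_1^*)^{-1}$ we have
\begin{equation}\label{eq:mart}
\ell_i-\bar\ell_i=R_n(x_i)\big[y_i\ot-E_{i-1}y_i\ot\big].
\end{equation}
Thus $E_{i-1}|\ell_i-\bar\ell_i|^2\le C\vt^2$ by \eqref{eq:lip}, and Lemma
\ref{lem:max}(a) shows that $\Sigma_k(\ell-\bar\ell)=O_p(1)V_k^{3/4}$ uniformly in
$k$.

(ii) Linear growth. Use the continuity of $X$ with [A], or with [B] and
\eqref{eq:Q}. For almost every $\omega$ there are $c>0$ and $\delta\in(0,T)$ such
that, for large $n$, $q_i\ge c$ whenever $|t_{i-1}-t^*|\le\delta$. At least
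$\min\{|k-m|,[\delta/(2h)]\}$ of the indices in $A_k$ are of this kind. As
$|k-m|\le T/h$, this number is at least $\delta|k-m|/(3T)$ for large $n$. The other
terms of $A_k$ are nonnegative. Therefore
\[
\kappa_n=1\wedge\min_{k\ne m}\frac{A_k}{V_k-1}
\qquad\text{satisfies}\qquad\liminf_n\kappa_n>0\quad\text{a.s.}
\]

(iii) Conclusion. Put $V=V_{\hat k_n}\ge1$. Since $\hat t_n$ minimizes $\Phi_n$,
\[
0\ge\Sigma_{\hat k_n}\hat\ell\ge\kappa_n(V-1)-O_p(1)V^{3/4}-o_p(1)V .
\]
Hence $(\kappa_n-o_p(1))V^{1/4}\le O_p(1)$, and $V=O_p(1)$ by (ii). Finally,
$n\vt^2|\hat t_n-t^*|\le T(V+\vt^2)$.
\end{proof}

\section{Asymptotic distribution of the estimator}\label{sec:law}

We begin with Case (B). Let $\mathcal W$ be a two-sided standard Wiener process
independent of $X_{t^*}$. For a unit vector $\eta$ set
\[
\Gamma(x)=\frac{1}{2T}\,\Xi(x,\theta^*)[\eta\ot],\qquad
\bH(v)=\Gamma(X_{t^*})|v|-2\Gamma(X_{t^*})^{1/2}\,\mathcal W(v).
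\]

\begin{theorem}\label{th:B}
In Case {\rm(B)}, assume {\rm[H]}, {\rm[B]}, {\rm[C]} and
$\vt^{-1}(\theta_1^*-\theta_0^*)\to\eta$. Then
\[
n\vt^2(\hat t_n-t^*)\to^d\argmin_{v\in\R}\bH(v).
\]
\end{theorem}

The next lemma is used in both regimes.

\begin{lemma}\label{lem:arg}
Let $\bV$ be $\R$ or $\Z$. Let $Z$ be a continuous process on $\bV$ that tends to
$\infty$ a.s.\ as $|v|\to\infty$. Suppose that, conditionally on some random
variable, $Z$ has independent increments whose laws have no atoms. Then $Z$ has
a.s.\ a unique minimum point $\hat v$. If $Z_n\to^dZ$ for the uniform norm on each
set $\bV\cap[-L,L]$, and $\hat v_n$ is a tight sequence of minimum points of $Z_n$,
then $\hat v_n\to^d\hat v$.
\end{lemma}

\begin{proof}
A minimum point exists. If there are two, then $\inf_{v\ge a'}Z-\inf_{v\le a}Z=0$
for some rationals $a<a'$ in $\bV$. This difference is the sum of $Z(a')-Z(a)$ and
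a conditionally independent variable, so it vanishes with probability zero.

For $F$ closed and $K=\bV\cap[-L,L]$, the set $\{f:\inf_{F\cap K}f\le\inf_Kf\}$ is
closed for the uniform norm on $K$. If it contains $Z$ and $\hat v\in K$, then
$\hat v\in F$. By the portmanteau theorem,
\[
\limsup_nP[\hat v_n\in F]\le P[\hat v\in F]+P[|\hat v|>L]+\sup_nP[|\hat v_n|>L].
\]
Let $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:B}]
Put $k(v)=[t^*/h+v/(T\vt^2)]$. The variable $n\vt^2(\hat t_n-t^*)$ is tight by
Theorem \ref{th:rate}, and it minimizes
\[
\bH_n(v)=\Phi_n\big(t^*+v/(n\vt^2)\big)-\Phi_n(t^*)=\Sigma_{k(v)}\hat\ell ,
\]
which we take to be $+\infty$ where it is undefined. As $\Gamma(X_{t^*})>0$ a.s.,
$\bH$ satisfies the hypotheses of Lemma \ref{lem:arg} given $X_{t^*}$. It remains
to prove that $\bH_n\to^d\bH$ on $[-L,L]$.

Let $J=[L/(T\vt^2)]+2$, $\mathcal I_n=\{i:m-J<i\le m+J\}$ and
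$x_\circ=X_{t_{m-J}}$. For $|v|\le L$, only indices in $\mathcal I_n$ occur in
$\Sigma_{k(v)}$, and $V_{k(v)}$ stays bounded. Since $Jh\to0$, both $x_\circ$ and
the $x_i$ with $i\in\mathcal I_n$ converge to $X_{t^*}$ a.s., uniformly in $i$. By
\eqref{eq:Q}, uniformly in $|v|\le L$,
\[
A_{k(v)}=\Gamma(x_\circ)|v|+o_p(1).
\]

For the martingale term let $\zeta_i=h^{-1/2}(W_{t_i}-W_{t_{i-1}})$ and
\[
R(x)=\big(S^{-1}\,\partial_\theta S[\eta]\,S^{-1}\big)(x,\theta^*),\qquad
B(x)={}^{\sf t}\sigma(x,\theta^*)\,R(x)\,\sigma(x,\theta^*).
\]
The matrix $B(x)$ is symmetric, and $|B(x)|^2=\Xi(x,\theta^*)[\eta\ot]=2T\Gamma(x)$.
Almost surely and uniformly in $i\in\mathcal I_n$,
\[
\vt^{-1}R_n(x_i)-R(x_\circ)\to0,\qquad
E_{i-1}|y_i-\sigma(x_\circ,\theta^*)\zeta_i|^4\to0 .
\]
The first limit comes from \eqref{eq:dS}. The second holds because the vector in
question is conditionally centred Gaussian with covariance tending to zero. In view
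of \eqref{eq:mart}, the martingale differences
\[
\xi_i=\big\{\ell_i-\bar\ell_i-\vt B(x_\circ)[\zeta_i\ot-I_r]\big\}\,
1\{i\in\mathcal I_n\}
\]
therefore satisfy $\max_iE_{i-1}\xi_i^2=o_p(\vt^2)$. By Lemma \ref{lem:max}(a) and
\eqref{eq:main}, uniformly in $|v|\le L$,
\[
\bH_n(v)=\Gamma(x_\circ)|v|+B(x_\circ)[\cB_n(v)]+o_p(1),\qquad
\cB_n(v)=\vt\,\Sigma_{k(v)}(\zeta\ot-I_r).
\]

On $[-L,L]$ the process $\cB_n$ is a rescaled two-sided random walk with i.i.d.\
centred steps, and it is independent of $x_\circ$. For symmetric $B$, the variance
of $B[\zeta_i\ot]$ is $2|B|^2$. By Donsker's theorem,
$(x_\circ,\cB_n)\to^d(X_{t^*},\cB)$, where $\cB$ is a two-sided matrix valued
Wiener process, independent of $X_{t^*}$, such that $B[\cB(v)]$ has variance
$2|B|^2|v|/T$. Given $X_{t^*}$, the process $B(X_{t^*})[\cB(v)]$ is thus a
two-sided Wiener process with variance $4\Gamma(X_{t^*})|v|$. Hence
$\bH_n\to^d\bH$.
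\end{proof}

\begin{remark}
With feedback, for instance $X=Y$, the processes $X^n$ and $b^n$ depend on $n$ in
Case (B). Theorems \ref{th:rate} and \ref{th:B} still hold provided that $X^n$
satisfies [H], $\sup_t|b^n_t|=O_p(1)$, and $X^n$ converges uniformly in probability
to a continuous process $X$ satisfying [B]. Indeed, it suffices to argue along
subsequences on which the convergence is almost sure. Then all the paths
$X^n(\omega)$ lie in one compact set, and $X^n_t\to X_{t^*}$ as $n\to\infty$ and
$t\to t^*$. The proofs apply without change.
\end{remark}

We turn to Case (A). Write $S_j=S(X_{t^*},\theta_j^*)$ and fix $u\in[0,1]$. Given
$X_{t^*}$, let $\mathsf y_v$, $v\in\Z$, be independent centred Gaussian vectors
with covariance $S_0$ for $v\le0$, $uS_0+(1-u)S_1$ for $v=1$, and $S_1$ for
$v\ge2$. Define $\bK_u$ on $\Z$ by
\[
\bK_u(0)=0,\qquad
\bK_u(v)-\bK_u(v-1)=\log\det(S_0S_1^{-1})+(S_0^{-1}-S_1^{-1})[\mathsf y_v\ot].
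\]
For $v\ge0$, $\bK_0$ is the field $\bK$ of IY.

\begin{theorem}\label{th:A}
In Case {\rm(A)}, assume {\rm[H]}, {\rm[A]} and {\rm[C]}. Along every sequence of
sample sizes for which $u_n\to u$,
\[
\hat k_n-[nt^*/T]\to^d\argmin_{v\in\Z}\bK_u(v).
\]
\end{theorem}

\begin{proof}
The variable $\hat k_n-m$ is tight by Theorem \ref{th:rate}, and it minimizes
$v\mapsto\Sigma_{m+v}\hat\ell$. Fix an integer $L\ge1$. For $|v|\le L$, Lemma
\ref{lem:red} gives $\Sigma_{m+v}\hat\ell=\Sigma_{m+v}\ell+o_p(1)$.

The grid and $t^*$ cut $[t_{m-L},t_{m+L}]$ into $2L+1$ intervals, one of which may
be degenerate. The increments of $h^{-1/2}W$ over these intervals are independent
of each other and of $X_{t_{m-L}}$. Their covariance is $I_r$, except for two with
covariances $u_nI_r$ and $(1-u_n)I_r$. Each $\ell_i$ with $m-L<i\le m+L$ is a
continuous function of $x_i$ and these increments. Also $x_i$ and $X_{t_{m-L}}$
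tend to $X_{t^*}$. Therefore
$(\Sigma_{m+v}\ell)_{|v|\le L}\to^d(\bK_u(v))_{|v|\le L}$.

Given $X_{t^*}$, the steps of $\bK_u$ are independent. They have no atoms, being
nonconstant polynomials in nondegenerate Gaussian vectors by [A]. Apart from the
step from $0$ to $1$, the outward steps on each side are identically distributed,
with means $Q(X_{t^*},\theta_0^*,\theta_1^*)>0$ on the right and
$Q(X_{t^*},\theta_1^*,\theta_0^*)>0$ on the left. So $\bK_u(v)\to\infty$ a.s.\ as
$|v|\to\infty$, and Lemma \ref{lem:arg} applies.
\end{proof}

\begin{remark}\label{rem:false}
Theorem 3 of IY asserts the limit $\argmin\bK$ with no condition on $u_n$. Theorem
\ref{th:A} gives this limit when $u_n\to0$, in particular along sample sizes for
which $t^*$ is a sampling time. Some condition is necessary. The process
$\bK_1(\cdot+1)-\bK_1(1)$ has the law of $\bK_0$, so $\argmin\bK_1$ is distributed
as $1+\argmin\bK_0$. No probability law on $\Z$ is shift invariant, so the limits
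for $u=0$ and $u=1$ differ. If $t^*/T$ is irrational, both $0$ and $1$ are limit
points of $u_n$. Then $\hat k_n-[nt^*/T]$ has no limit distribution, even when the
parameters are known. The cause is the one sampling interval that contains $t^*$.
The analogous cell also receives separate treatment in the spatial change point
problem of Rei\ss, Strauch and Trottner (2023).
\end{remark}

\section*{References}
\begin{description}\small
\item Bai, J. (1994). Least squares estimation of a shift in linear processes.
{\it J. Time Ser. Anal.} {\bf15}, 453--472.
\item Cs\"org\H{o}, M., Horv\'ath, L. (1997). {\it Limit Theorems in Change-Point
Analysis}. Wiley.
\item De Gregorio, A., Iacus, S.M. (2008). Least squares volatility change point
estimation for partially observed diffusion processes. {\it Comm. Statist. Theory
Methods} {\bf37}, 2342--2357; arXiv:0709.2967.
\item Fazekas, I., Klesov, O. (2001). A general approach to the strong law of large
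numbers. {\it Theory Probab. Appl.} {\bf45}, 436--449.
\item Hinkley, D.V. (1970). Inference about the change-point in a sequence of
random variables. {\it Biometrika} {\bf57}, 1--17.
\item Horv\'ath, L., Miller, C., Rice, G. (2019). A new class of change point test
statistics of R\'enyi type. arXiv:1904.02250.
\item Iacus, S.M., Yoshida, N. (2009). Estimation for the change point of the
volatility in a stochastic differential equation. arXiv:0906.3108. Journal version:
{\it Stochastic Process. Appl.} {\bf122} (2012), 1068--1092.
\item Kaul, A., Fotopoulos, S.B., Jandhyala, V.K., Safikhani, A. (2020). Inference
on the change point in high dimensional time series models via plug in least
squares. arXiv:2007.01888.
\item Kim, J., Pollard, D. (1990). Cube root asymptotics. {\it Ann. Statist.}
{\bf18}, 191--219.
\item Lenglart, E. (1977). Relation de domination entre deux processus. {\it Ann.
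Inst. H. Poincar\'e B} {\bf13}, 171--179.
\item Rei\ss, M., Strauch, C., Trottner, L. (2023). Change point estimation for a
stochastic heat equation. arXiv:2307.10960.
\item Tonaki, Y., Kaino, Y., Uchida, M. (2021). Estimation for change point of
discretely observed ergodic diffusion processes. arXiv:2102.06871.
\end{description}

\end{document}
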